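\documentclass[3p]{elsarticle}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\biboptions{sort&compress}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\de}{\partial}
\newcommand{\db}{\bar\partial}
\newcommand{\cd}{{\cdot}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\sU}{\mathsf{U}}
\DeclareMathOperator*{\Res}{Res}

\begin{document}
\begin{frontmatter}
\title{On the soft expansion of closed string amplitudes\\ with massive states to all orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the soft expansion of sphere amplitudes to all orders, for a soft graviton, dilaton or Kalb-Ramond field and any number of hard states of any mass and spin. In a basis adapted to the soft momentum the hard states radiate like point charges, which we give in closed form. The emission is governed by a single kernel, common to bosonic, heterotic and Type II strings, that acts under the moduli integral of the hard amplitude. Its coefficients are single-valued polylogarithms, and half of its components are fixed by lower orders. For gravitons the first three orders reduce to the universal soft operators plus a quadrupole term, and we show by example that this term spoils universality at every massive level of Type II. We then prove that the reduction stops there. At no higher order is the soft expansion given by a finite-order differential operator with rational coefficients acting on lower-point amplitudes, even with maximal supersymmetry.
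\end{abstract}
\end{frontmatter}

\section{Introduction and motivations}

Soft gravitons tie scattering amplitudes to memory effects and asymptotic symmetries~\cite{Strominger}. One would therefore like to know how much of the soft expansion can be brought under control in closed string theory. Consider a tree amplitude with $n$ hard momenta $p_i$ and a graviton of momentum $k=\delta\hat k$. It is enough to take polarisations $a_\mu a_\nu$ with $a^2=a\cd k=0$, since they span all the others. Set
\be
s_i=k\cd p_i,\qquad e_i=a\cd p_i,
\ee
and let $J_i$ be the Lorentz generator that acts on the vectors of leg $i$ as $v\mapsto(a\cd v)k-(k\cd v)a$. Minimal coupling leads to~\cite{Weinberg,CS}
\be\label{univ}
\cM_{n+1}=\kappa\sum_{i=1}^n\frac{e_i^2+e_iJ_i+\tfrac12J_i^2}{s_i}\,\cM_n+\cO(\delta^2).
\ee

String amplitudes with massless or tachyonic hard states were compared with~\eqref{univ} in~\cite{BHHW,Schwab,DMM}. Bianchi and Guerrieri~\cite{BG} included massive states. They checked the first two orders, argued that the third is universal in maximally supersymmetric Type II theories, and observed that $\zeta_2$ cancels at that order, as the `single-valued projection'~\cite{StT} would require.

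The first three orders are by now well understood. Sen proved the sub-leading theorem for any mass and spin~\cite{Sen}. Laddha and Sen showed that at order $\delta$ the only correction to~\eqref{univ} is fixed by two- and three-point functions~\cite{LS}. Higuchi and Kawai computed it on the world-sheet as an operator on arbitrary massive states~\cite{HK}.

Much less is known at higher orders. Gauge invariance determines only a projection of the amplitude~\cite{HS,LLZ}, and it was argued in~\cite{LS} that the method used there does not extend to order $\delta^2$. For a soft Kalb-Ramond field and massless hard states, a dilogarithm enters the integrand at order $\delta$~\cite{DMMB}. Polylogarithms of weight three have been traced to soft gravitons in models of strings in AdS~\cite{AHS,NPST}.

The purpose of this paper is to obtain the whole expansion, and to establish at which orders it takes the form of a soft theorem. We find the exact formula
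\be\label{main}
\cM_{n+1}=\kappa\int d\mu_n\;K(C,\tilde C)\,\cF_n ,
\ee
where $\cF_n$ is the integrand of the hard amplitude. The bilinear form $K$, expanded to all orders in~\eqref{kernel}, depends only on the $s_i$ and on the insertion points. It is the same for all hard states and all closed string theories. Masses and spins enter through the charges $C_j$, $\tilde C_j$ of~\eqref{charges}, which are linear in the modes of one world-sheet current.

Up to order $\delta$ the graviton operator in~\eqref{main} can be pulled out of the moduli integral. We prove that this is impossible at every order $\delta^m$ with $m\geq2$. To our knowledge this statement and~\eqref{main} are new. The kernel $K$ by itself is a single-valued Lauricella function, and what we need about it is an adaptation of results of Brown and Dupont~\cite{BD} and of Cho and Matsumoto~\cite{CM}.

We work on the sphere, in $\mathbb R^{1,D-1}\times T^d$ with $D\geq4$. We assume $n\geq3$ and $s_i\neq0$, and that no internal channel of the hard amplitude is on shell.

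The paper is organised as follows. In Section~\ref{sec:charges} we derive~\eqref{main}, and in Section~\ref{sec:all} we expand it. In Section~\ref{sec:three} we recover the first three orders, with a compact form of the correction found in~\cite{LS,HK}. Section~\ref{sec:four} contains four-point examples, including Type II amplitudes that violate~\eqref{univ}. In Section~\ref{sec:five} we use five-point amplitudes to exclude higher soft theorems. We conclude in Section~\ref{sec:concl}.

\section{From massive states to point charges}\label{sec:charges}

\subsection{Vertex operators}

We set $\alpha'=2$ and $d^2z=d\,\mathrm{Re}\,z\;d\,\mathrm{Im}\,z$, so that $X^\mu(z)X^\nu(0)\sim-\eta^{\mu\nu}\log|z|^2$ and $\psi^\mu(z)\psi^\nu(0)\sim\eta^{\mu\nu}/z$. A massless state with polarisation $\cE_{\mu\nu}=a_\mu\tilde a_\nu$, where $a\cd k=\tilde a\cd k=0$, is added to an amplitude by inserting
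\be\label{vertex}
\kappa\int\frac{d^2z}{\pi}\;j(z)\,\tilde\jmath(\bar z)\,e^{ik\cdot X},\qquad
j=a\cd i\de X+F,\qquad F=k\cd\psi\;a\cd\psi .
\ee
The current $\tilde\jmath$ is defined in the same way from $\tilde a$, and the fermionic term is omitted on a bosonic side. Gravitons, dilatons and Kalb-Ramond fields are linear combinations of these states. Until Section~\ref{sec:three}, $a$ and $\tilde a$ need not be null.

For the hard vertex operators $V_i(z_i)$ we choose the DDF basis~\cite{DDF,GSW} whose null reference vector is parallel to the soft momentum. The basis depends on $\hat k$ but not on $\delta$, and it satisfies
\be\label{transverse}
k\cd\alpha_m\,V_i=k\cd\tilde\alpha_m\,V_i=0\qquad(m>0).
\ee
Every physical state, Neveu-Schwarz or Ramond, has such a representative in the pictures that we need (\ref{app}).

Let $\cF_n$ be the correlator of the $V_i$ computed with Wick's theorem, without the momentum-conserving delta function. Let $d\mu_n$ be the measure on the $n-3$ unfixed points, normalisation included. The hard amplitude is $\int d\mu_n\cF_n$ at $\sum_ip_i=0$, whereas in~\eqref{main} $\cF_n$ is evaluated at $\sum_ip_i=-k$. An operator with a label $(i)$ acts on $V_i$ inside $\cF_n$.

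\subsection{Reduction to simple poles}

Contractions of $e^{ik\cdot X(z)}$ with the oscillators of $V_i$ are generated by $\exp[-\sum_{m>0}k\cd\alpha_m^{(i)}(z-z_i)^{-m}/m]$ and its right-moving partner. By~\eqref{transverse} both act as the identity. The correlator with the soft vertex at $z$ is therefore $u\,P\tilde P\,\cF_n$, where
\be
u=\prod_l|z-z_l|^{2s_l},\qquad P(z)=\sum_i\sum_{m\geq0}\frac{j^{(i)}_m}{(z-z_i)^{m+1}},\qquad j_m=a\cd\alpha_m+F_m .
\ee
The sum over $m$ is finite on any given state, and the modes in it commute. Momentum conservation gives $\sum_is_i=\sum_ie_i=0$, and Lorentz invariance of the fermionic correlator gives $\sum_iF_0^{(i)}\cF_n=0$. Hence $u\to1$ and $P=\cO(z^{-2})$ at infinity.

As usual, the integral near $z_i$ is defined by continuation from large $\mathrm{Re}\,s_i$, so total derivatives drop out. We may thus subtract from $P$ any term
\be
\nabla\chi=\de\chi+\sigma\chi,\qquad\sigma=\de\log u=\sum_l\frac{s_l}{z-z_l},
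\ee
where $\chi$ is rational, vanishes at infinity and has poles only at the $z_i$. We use this freedom to remove all the higher poles.

The convenient local coordinates are Mandelstam's~\cite{Mandelstam},
\be\label{w}
w_i=(z-z_i)\prod_{l\neq i}\left(\frac{z-z_l}{z_{il}}\right)^{s_l/s_i},\qquad \sigma\,dz=s_i\,\frac{dw_i}{w_i}.
\ee
They define modes and Neumann coefficients
\be
\hat\jmath^{(i)}_m=\Res_{z=z_i}\,w_i^m\,P,\qquad N^{ij}_m=\Res_{z=z_i}\frac{w_i^{-m}}{z-z_j}.
\ee
Each $\hat\jmath^{(i)}_m$ is a combination of the $j^{(i)}_{m'}$ with $m'\geq m$, and $\hat\jmath^{(i)}_0=j^{(i)}_0$. The coefficients of these combinations and the $N^{ij}_m$ are rational in the $z_{il}$ and of degree zero in $k$. For instance $N_1^{ij}=1/z_{ij}$ for $j\neq i$, and $N_1^{ii}=-\sum_{l\neq i}s_l/(s_iz_{il})$.

Denote by $[w_i^{-m}]_-$ the principal part of $w_i^{-m}$ at $z_i$, and choose
\be
\chi=\sum_i\sum_{m>0}\frac{\hat\jmath^{(i)}_m}{s_i-m}\,[w_i^{-m}]_- .
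\ee
Near $z_j$ write $\chi=\sum_{m>0}\hat\jmath^{(j)}_mw_j^{-m}/(s_j-m)+h_j$, with $h_j$ regular. For $i\neq j$ the residue theorem gives $[w_i^{-m}]_-(z_j)=-N_m^{ij}$, while $N_m^{jj}$ is the constant term of $w_j^{-m}$. It follows that
\be
h_j(z_j)=-\sum_i\sum_{m>0}\frac{N_m^{ij}\,\hat\jmath^{(i)}_m}{s_i-m}.
\ee
Since $\nabla w_j^{-m}\,dz=(s_j-m)w_j^{-m-1}dw_j$, the higher poles cancel in $P-\nabla\chi$. A simple pole with residue $j_0^{(j)}-s_jh_j(z_j)$ is left. Moreover $P-\nabla\chi=\cO(z^{-2})$ at infinity. Therefore $P-\nabla\chi=\sum_jC_j/(z-z_j)$ with
\be\label{charges}
\boxed{\;C_j=j_0^{(j)}+s_j\sum_{i=1}^n\sum_{m>0}\frac{N^{ij}_m}{s_i-m}\;\hat\jmath^{(i)}_m\;},\qquad\sum_jC_j=0 .
\ee
Repeating the argument for the right-movers proves~\eqref{main}, with
\be\label{Kdef}
K(c,\tilde c)=\int\frac{d^2z}{\pi}\,u\,\gamma_c\,\bar\gamma_{\tilde c},\qquad
\gamma_c=\sum_i\frac{c_i}{z-z_i},\qquad\bar\gamma_{\tilde c}=\sum_j\frac{\tilde c_j}{\bar z-\bar z_j}.
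\ee
For tachyons $C_j=e_j$. Arbitrary string states thus radiate exactly as tachyons do, once $e_j$ is replaced by $C_j$. No expansion in $\delta$ has been made so far.

\section{Soft expansion to all orders}\label{sec:all}

\subsection{Single-valued coefficients}

We use Brown's single-valued hyperlogarithms~\cite{Brown,VZ} with base point at infinity. They are the single-valued functions with at most logarithmic singularities that satisfy $\cG_\emptyset=1$ and
\be
\de\,\cG_{l_1\dots l_r}(z)=\frac{\cG_{l_2\dots l_r}(z)}{z-z_{l_1}},\qquad
\lim_{z\to\infty}\Big[\cG_{l_1\dots l_r}(z)-\frac{\log^r|z|^2}{r!}\Big]=0 .
\ee
These conditions fix them uniquely, because a single-valued anti-holomorphic function of logarithmic growth is constant. The same argument gives
\be
u=\sum_{r\geq0}\sum_{l_1,\dots,l_r}s_{l_1}\cdots s_{l_r}\,\cG_{l_1\dots l_r}(z).
\ee

Put $f_{ij}=c_is_j-s_ic_j$, so that $\sum_if_{ij}=0$. In the term of~\eqref{Kdef} proportional to $\tilde c_j$ we write
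\be\label{split}
\gamma_c=\frac{c_j}{s_j}\,\sigma+\frac1{s_j}\sum_{i\neq j}\frac{f_{ij}}{z-z_i},
\ee
and use Stokes' theorem in the form $\int\frac{d^2z}{\pi}\,\de\Phi/(\bar z-\bar z_j)=\Phi(\infty)-\Phi(z_j)$. For the first term of~\eqref{split} the primitive is $u$, which equals $1$ at infinity and, by continuation, $0$ at $z_j$.

The second term gives an integral that converges absolutely for $\max|s_l|<1/2$, so it can be expanded under the integral sign. Its primitive at order $r$ is $\sum f_{ij}s_{l_1}\cdots s_{l_r}\cG_{il_1\dots l_r}$. This vanishes at infinity, and it is continuous at $z_j$ because $i\neq j$. We obtain the convergent series
\be\label{kernel}
\boxed{\;K(c,\tilde c)=\sum_j\frac{c_j\tilde c_j}{s_j}
-\sum_{i\neq j}\frac{f_{ij}\,\tilde c_j}{s_j}\sum_{r\geq0}\;\sum_{l_1,\dots,l_r}s_{l_1}\cdots s_{l_r}\,\cG_{i\,l_1\dots l_r}(z_j)\;}.
\ee
It is the counterpart, for our base point, of the expansion of single-valued Lauricella functions in~\cite{BD}.

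Write $K=\sum_{p\geq-1}K_p$, with $K_p$ of degree $p$ in $k$. Expanding the denominators in~\eqref{charges} gives likewise $C=\sum_{q\geq0}C^{(q)}$, with $C^{(0)}_j=e_j$. The soft operator of order $\delta^m$ is then the finite sum
\be\label{orderm}
\sum_{p+q+r=m}K_p\big(C^{(q)},\tilde C^{(r)}\big).
\ee
The expansion commutes with the moduli integral (\ref{app}). The remaining dependence on $\delta$ comes from momentum conservation and produces only rational functions and powers of $\log|z_{ij}|^2$.

At order $\delta^m$ the hard Koba-Nielsen factor is thus multiplied by single-valued polylogarithms of weight at most $m+1$, with rational coefficients. This extends the cancellation of $\zeta_2$ seen in~\cite{BG} to all orders, multiplicities and mass levels.

\subsection{Relations between different orders}

The form $K$ vanishes when $c$ or $\tilde c$ is proportional to $s=(s_1,\dots,s_n)$, since the integrand is then a total derivative. It is therefore defined on the space $W=\{c:\sum_jc_j=0\}/\mathbb Cs$, of dimension $n-2$. On $W$ the leading term $\langle c,\tilde c\rangle=\sum_jc_j\tilde c_j/s_j$ is non-degenerate. Define a matrix $\sU$ by
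\be
K(c,\tilde c)=\langle c,\sU(s)\,\tilde c\rangle,\qquad\sU=1+\sU_1+\sU_2+\dots,
\ee
where $\sU_r$ has degree $r$ in $s$. Taking transposes with respect to $\langle\,,\rangle$, we claim that
\be\label{quad}
\sU(-s)^T\,\sU(s)=1 .
\ee

This is a twisted period relation. Let $\phi=\prod_l(z-z_l)^{s_l}$, so that $u=\phi\bar\phi$, and let the $s_l$ be non-integer. We use two facts from~\cite{CM}. First, $c\mapsto\phi\gamma_cdz$ identifies $W$ with the cohomology of one-forms having the monodromy of $\phi$. Second, the pairing $\frac1{2\pi i}\int\omega\wedge\omega'$, computed with a compactly supported representative of $\omega$, takes the value $\langle c,c'\rangle$ on $\phi\gamma_cdz$ and $\phi^{-1}\gamma_{c'}dz$.

Now $\bar\phi^{-1}$ has the same monodromy as $\phi$, so there are four pairings:
\be
\begin{array}{c|cc}
&\phi^{-1}\gamma_{c'}dz&\bar\phi\,\bar\gamma_{c'}d\bar z\\ \hline
\phi\,\gamma_cdz&\langle c,c'\rangle&-\langle c,\sU(s)c'\rangle\\
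\bar\phi^{-1}\bar\gamma_cd\bar z&-\langle\sU(-s)c,c'\rangle&\langle c,c'\rangle
\end{array}
\ee
The last entry follows from the first by conjugation and $s\to-s$. The off-diagonal entries are~\eqref{Kdef} at $s$ and at $-s$, since passing to compact support only adds a total derivative. The first column shows that $\bar\phi^{-1}\bar\gamma_cd\bar z$ is cohomologous to $-\phi\gamma_{\sU(-s)c}\,dz$. Inserting this in the second column gives~\eqref{quad}.

Order by order,
\be
\sU_r+(-1)^r\,\sU_r^T=\sum_{p=1}^{r-1}(-1)^{p+1}\,\sU_p^T\,\sU_{r-p}.
\ee
Lower orders therefore fix the symmetric part of $K_m$ for every odd $m$, and the antisymmetric part for every even $m$. From~\eqref{kernel},
\be
\langle c,\sU_1\tilde c\rangle=\sum_{i<j}\frac{f_{ij}\tilde f_{ij}}{s_is_j}\log|z_{ij}|^2 ,
\ee
and the case $r=2$ reads $\sU_2+\sU_2^T=\sU_1^2$. This explains why at order $\delta$ only logarithms appear for gravitons and dilatons, while the Kalb-Ramond field is allowed the dilogarithm of~\cite{DMMB}.

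\section{Soft limit at the first three orders}\label{sec:three}

We now take a graviton, $\tilde a=a$ with $a^2=0$, and show that
\be\label{three}
\cM_{n+1}=\kappa\sum_i\left[\frac{e_i^2+e_iJ_i+\tfrac12J_i^2}{s_i}-s_i\,Q^{(i)}\right]\cM_n+\cO(\delta^2),\qquad
Q=\sum_{m>0}\frac{A_{-m}A_m+\tilde A_{-m}\tilde A_m}{m^2}.
\ee
Here $A_m=\oint\frac{dz}{2\pi i}\,(a\cd i\de X+\frac m{s_i}F)\,e^{imk\cdot X_L/s_i}$ is the DDF oscillator along $a$. Up to normalisation, $Q$ is the time-averaged quadrupole moment of the string in the directions transverse to $k$. Eq.~\eqref{three} is the correction of~\cite{LS,HK} in a form that covers all theories and sectors at once. We derive it with the idea of~\cite{HK} that, to this order, the soft vertex is a total derivative away from the $z_i$.

Set $E=ia\cd X$ and $L=ik\cd X$. The fields $E,L,F,\tilde F$ have no mutual singularities, so inside correlators they behave as commuting functions. In particular $F^2=\tilde F^2=0$. In this section we keep the constant mode of $X$, so that amplitudes contain their delta functions. Derivatives of $\delta^D(\sum p_i)$ along $k$ and $a$ are annihilated by $\sum s_i$ and $\sum e_i$, and hence nothing arises from $z=\infty$.

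Remove a small disc around each $z_i$. Outside the discs $L$, $F$ and $\tilde F$ are of order $\delta$, and
\begin{gather}
e^L(\de E+F)(\db E+\tilde F)=\db\Theta+\de\tilde\Theta+\cO(\delta^2),\\
\Theta=E\,[(1+L)\de E+F],\qquad\tilde\Theta=E\tilde F-\tfrac12E^2\,\db L .\nonumber
\end{gather}
Consider one leg and drop its label. Take the disc to be $|w|\leq1$, where $w$ is a large constant multiple of~\eqref{w}. By~\eqref{transverse} $\de L=\sigma$, and so
\be
L=L_0+s\log|w|^2,\quad
E=E_0+e\log|w|^2-\sum_{m\neq0}\frac{\beta_mw^{-m}+\tilde\beta_m\bar w^{-m}}{m},\quad
F=\sum_mF_mw^{-m-1},
\ee
where all modes now refer to $w$. With $\beta_0=\tilde\beta_0=e$, the disc contributes
\be\label{disc}
\exp(L_0)\sum_m\frac{(\beta_m+F_m)(\tilde\beta_m+\tilde F_m)}{s-m}.
\ee
The exterior contributes minus the average of $w\Theta+\bar w\tilde\Theta$ over $|w|=1$, that is
\begin{align}
&\tfrac12sE_0^2-E_0\big[(1+L_0)e+F_0+\tilde F_0\big]
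+\sum_{m\neq0}\left[\Big(\frac{1+L_0}m+\frac s{m^2}\Big)\beta_m\tilde\beta_m+\frac{\tilde\beta_mF_m+\beta_m\tilde F_m}m\right]\nonumber\\
&+\sum_{m\neq0}\left[\frac{\beta_mF_{-m}+\tilde\beta_m\tilde F_{-m}}m-\frac s{2m^2}\big(\beta_m\beta_{-m}+\tilde\beta_m\tilde\beta_{-m}\big)\right].\label{bulk}
\end{align}
Up to $\cO(\delta^2)$, the first sum cancels the terms of~\eqref{disc} with $m\neq0$.

The Lorentz generator is the charge of $\frac12(L\de E-E\de L)+F$ and of its right-moving partner. On the circle it equals $J=eL_0-sE_0+F_0+\tilde F_0$. The zero modes in~\eqref{disc} and~\eqref{bulk} then add up to
\be\label{zero}
\frac{e^2+eJ+\tfrac12J^2}{s}-\frac{F_0^2+\tilde F_0^2}{2s}+\cO(\delta^2).
\ee
In the product $A_{-m}A_m$ the two exponentials combine into $(w/w')^m$, so we may put $A_m=\beta_m+mF_m/s$. The second sum in~\eqref{bulk} becomes
\be
-sQ-\frac1{2s}\sum_{m\neq0}\big(F_mF_{-m}+\tilde F_m\tilde F_{-m}\big).
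\ee
The terms quadratic in $F$ here and in~\eqref{zero} form the zero mode of $F^2$, which vanishes, and similarly for $\tilde F$. This proves~\eqref{three}.

As in field theory~\cite{BLPR}, the delta function can be stripped off. Indeed $J_i$ acts on it as $(e_ik-s_ia)\cd\de$. Together with $\sum e_i=\sum s_i=0$ and Lorentz invariance, these derivatives rebuild the Taylor expansion of $\delta^D(\sum p_i+k)$. Eq.~\eqref{three} can thus be applied to any Lorentz-invariant expression for the stripped $\cM_n$.

The massless states of Type II contain no $A_{-m}$ or $\tilde A_{-m}$ and are annihilated by $Q$. Bosonic and heterotic gravitons do contain one, and for them $Q$ describes the known effect of the $\phi R^2$ coupling~\cite{BHHW,DMM}.

\section{Four-point amplitudes with massive insertions}\label{sec:four}

\subsection{Three arbitrary states, one massless: $\cM_4(V_1,V_2,V_3,\cE)$}

For $n=3$ there are no moduli and $W$ is one-dimensional. Place the $z_i$ at the corners of an equilateral triangle of unit side. Evaluating~\eqref{Kdef} on $c=\tilde c=(1,-1,0)$ gives the Shapiro-Virasoro integral, and hence
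\be\label{four}
\cM_4=\kappa\prod_{i=1}^3\frac{\Gamma(1+s_i)}{\Gamma(1-s_i)}\;\sum_{j=1}^3\frac{C_j\tilde C_j}{s_j}\;\cF_3,\qquad
\sum_j\frac{C_j\tilde C_j}{s_j}=-\frac{(C_2s_3-C_3s_2)(\tilde C_2s_3-\tilde C_3s_2)}{s_1s_2s_3}.
\ee
Four-point functions of general DDF states were obtained by other means in~\cite{Firrotta}.

For three tachyons, \eqref{four} is the amplitude computed in~\cite{BG}. Next replace the first tachyon by a massless state with left polarisation $\xi$, where $\xi\cd k=0$. Eq.~\eqref{charges} gives for the left-moving factor $C_2s_3-C_3s_2$
\be
\frac{z_{23}}{z_{12}z_{13}}\left[\xi\cd p_2\,(e_2s_3-e_3s_2)+a\cd\xi\,\frac{s_2s_3}{s_1-1}\right].
\ee
This reproduces the amplitude of~\cite{BG} with two tachyons and two massless states.

\subsection{One massive state, three massless: $\cM_4(\cH_1,\cE_2,\cE_3,\cE)$}

Massive superstring states are known to have non-minimal quadrupole couplings~\cite{GLP,CP}. We now check directly that~\eqref{univ} fails in ten-dimensional Type II at each level $M^2=2N$, $N\geq1$.

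The four momenta span three dimensions. In this subspace choose a complex null vector $\eta$ with $\eta\cd p_1=0$ and $\eta\cd p_3\neq0$. Orthogonally to the subspace choose null vectors $a,b$ with $a\cd b=1$, and a unit vector $\xi$ orthogonal to both. States 2 and 3 are massless with polarisation $\xi\otimes\xi$. State 1 is a product of two chiral states
\be
H_{\mu_0\mu_1\dots\mu_N}\,\psi^{\mu_0}_{-1/2}\,\alpha_{-1}^{\mu_1}\cdots\alpha_{-1}^{\mu_N}|p_1\rangle ,
\ee
with $H=b\,b\,\eta^{N-1}$ symmetrised on the left and $\tilde H=\eta^{N+1}$ on the right. Both tensors are transverse and traceless, so the state is physical.

The left-moving correlator contains $b$ twice. The only vector that $b$ can contract with is $a$, which occurs once among the left-movers. Therefore
\be\label{vanish}
\cM_4(\cH_1,\cE_2,\cE_3,\cE)=0\qquad\text{for all }\delta .
\ee

To compute $\cM_3$, put state 3 in picture $0$. The two fermions $\xi\cd\psi$ must contract with each other, and every index of $H$ is then saturated by $p_3$. Thus $\cM_3=g\,(b\cd p_3)^2(\eta\cd p_3)^{2N}$ with $g\neq0$. In our configuration $e_i=0$ and $b\cd p_3=0$, while $J_1(b\cd p_3)=s_3$ and $J_3(b\cd p_3)=-s_3$. The right-hand side of~\eqref{univ} is
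\be\label{wrong}
\kappa g\,(\eta\cd p_3)^{2N}\Big(\frac{s_3^2}{s_1}+s_3\Big)=-\kappa g\,(\eta\cd p_3)^{2N}\,\frac{s_2s_3}{s_1}.
\ee
It is non-zero and of order $\delta$, in contradiction with~\eqref{vanish}. The sub-sub-leading universality proposed in~\cite{BG} therefore fails at every massive level.

The case $N=1$ provides a test of~\eqref{three}. With $q=k/s_1$,
\be\label{QV}
Q\;b\cd\alpha_{-1}\,b\cd\psi_{-1/2}|p_1\rangle=
\big(a\cd\alpha_{-1}\,b\cd\psi_{-1/2}+q\cd\alpha_{-1}\,q\cd\psi_{-1/2}-q\cd\psi_{-3/2}-q\cd\psi_{-1/2}\,a\cd\psi_{-1/2}\,b\cd\psi_{-1/2}\big)|p_1\rangle .
\ee
The same contractions as before send $v\cd\alpha_{-1}v'\cd\psi_{-1/2}$ to $(v\cd p_3)(v'\cd p_3)$, $v\cd\psi_{-3/2}$ to $-v\cd p_3$, and the last term to zero. The factor $(b\cd p_3)^2$ is thus replaced by $(q\cd p_3)^2+q\cd p_3=-s_2s_3/s_1^2$. The right-moving part of $Q$ does not contribute, since $a$ has nothing to contract with there. Hence $-\kappa s_1Q^{(1)}\cM_3$ cancels~\eqref{wrong}, as it must.

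One can also see why the superstring examples of~\cite{BG} agree with~\eqref{univ}. In $D=4$ the state~\eqref{QV} is a scalar: projected orthogonally to $p_1$, the tensors $a_{(\mu}b_{\nu)}+q_\mu q_\nu$ and $q\wedge a\wedge b$ are multiples of the metric and of the volume form. On the $SO(6)$ singlets of the first level, $Q$ thus maps spin two into spin zero and vice versa. The former couples only to two vectors of opposite helicity, and the latter only to equal helicities~\cite{BG}. In those examples $\cM_3\neq0$, which forces $Q\cM_3=0$.

\section{Five-point amplitudes beyond sub-sub-leading order}\label{sec:five}

Let $y_0=|x|^2$ and $y_1=|1-x|^2$, and define
\be
\cI[f]=\int\frac{d^2x}{\pi}\,y_0^{\lambda_0-1}y_1^{\lambda_1-1}f,\qquad
\cV=\cI[1]=\frac{\Gamma(\lambda_0)\Gamma(\lambda_1)\Gamma(1-\lambda_0-\lambda_1)}{\Gamma(1-\lambda_0)\Gamma(1-\lambda_1)\Gamma(\lambda_0+\lambda_1)}.
\ee
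In uncompactified space every four-point amplitude, at any mass levels, is a rational multiple of $\cV$, with $\lambda_0,\lambda_1$ linear in the Mandelstam variables. By a soft theorem we mean a covariant differential operator of finite order, with coefficients rational in the scalar products, acting on finitely many lower-point amplitudes. It may couple different legs and mix mass levels. For $n=4$ it can only produce a finite sum
\be\label{form}
\sum_{p,q}R_{pq}(\lambda_0,\lambda_1)\,\de_{\lambda_0}^p\de_{\lambda_1}^q\cV,\qquad R_{pq}\ \text{rational}.
\ee
In each of the bosonic, heterotic and Type II theories we exhibit an amplitude with a soft graviton whose coefficient of $\delta^m$ is \emph{not of the form~\eqref{form} for any $m\geq2$}.

\subsection{Five massless states: $\cM_5(\cE_1,\cE_2,\cE_3,\cE_4,\cE)$}

Give polarisation $\xi\otimes\xi$ to states 1, 2 and $\xi'\otimes\xi'$ to states 3, 4, where $\xi,\xi'$ are orthonormal and orthogonal to $a$ and to all momenta. Fix $(z_1,z_2,z_3,z_4)=(0,x,1,\infty)$. As independent variables we take $\lambda_0=p_1\cd p_2-1$, $\lambda_1=p_2\cd p_3+1$, and $s_i,e_i$ for $i\leq3$. Only the $s_i$ scale with $\delta$.

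On a bosonic side the polarisations give $z_{12}^{-2}z_{34}^{-2}$, and the charges are $c=e$. On a supersymmetric side put states 1 and 2 in picture $0$. This gives an extra factor $1-p_1\cd p_2=-\lambda_0$, on which $F_0^{(1)}$ and $F_0^{(2)}$ act by rotating $p_1$ and $p_2$. The modes $j_m$ with $m>0$ annihilate all four states. The charges are therefore numbers,
\be
c=e+\frac{e_1s_2-e_2s_1}{\lambda_0}\,(1,-1,0,0).
\ee
Up to a constant and a power of $\lambda_0$, Eq.~\eqref{main} gives $\cM_5=\cI[K(c,\tilde c)]$. The reflection $x\to\bar x$ exchanges the two arguments of $K$, so we may replace $K$ by its symmetric part. The coefficient of $\delta^m$ is then
\be\label{M5m}
\cM_5^{(m)}=\cI[K_m(e,e)]+\lambda_0^{-1}\,\cI[K']+\lambda_0^{-2}\,\cI[K''] .
\ee
Here $K'$ and $K''$ are values of the symmetric parts of $K_{m-1}$ and $K_{m-2}$. All three integrands are even under $x\to\bar x$ and independent of $\lambda_0,\lambda_1$.

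\subsection{The terms of highest weight}

We recall the properties of single-valued polylogarithms in one variable~\cite{Brown}. They are labelled by words $\omega$ in the letters $0,1$ and satisfy
\be
\de\cL_{0\omega}=\frac{\cL_\omega}{x},\qquad\de\cL_{1\omega}=\frac{\cL_\omega}{x-1},\qquad\cL_0=\log y_0,\qquad\cL_1=\log y_1 .
\ee
They obey the shuffle relations, $\db$ also shortens the word, and they are linearly independent over the rational functions of $x$ and $\bar x$.

Differentiate~\eqref{Kdef} with respect to $x$ and add the total derivative $\de_z[u\,c_2\,\bar\gamma_{\tilde c}/(z-x)]$ to the integrand. The double poles cancel, and partial fractions give
\be\label{KZ}
\de_xK(c,\tilde c)=\frac{f_{21}}{x}\,K(r_0,\tilde c)+\frac{f_{23}}{x-1}\,K(r_1,\tilde c),\qquad
r_0=(-1,1,0,0),\quad r_1=(0,1,-1,0).
\ee
The conjugate equation holds for the second argument. By induction from $K_{-1}=\langle c,\tilde c\rangle$, each $K_m$ grows at most logarithmically at $0,1,\infty$. Being single-valued, it is fixed by~\eqref{KZ} up to a constant. So $K_m$ is a combination, with constant coefficients, of the $\cL_\omega$ of length at most $m+1$. The terms of length $m+1$ are obtained by iterating~\eqref{KZ}.

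Put $t=s_1+s_2$. The pair $(f_{21},f_{23})$ equals $(t,s_3)$ for $c=r_0$ and $(s_1,s_2+s_3)$ for $c=r_1$. From now on $f_{ij}=e_is_j-s_ie_j$, so that $\langle r_0,e\rangle=f_{21}/(s_1s_2)$. For $m\geq2$ the iteration gives
\be
K_m(e,e)=\frac{f_{21}f_{23}\,t^{m-1}}{s_2}\,\cL_{10^m}+\frac{f_{21}^2\,s_3\,t^{m-2}}{s_2}\,\cL_{010^{m-1}}+\text{other words}.
\ee
Let $\Lambda$ denote the coefficient of $\cL_{10^m}$ minus that of $\cL_{010^{m-1}}$. The conservation laws imply $f_{23}t-f_{21}s_3=s_2f_{34}$, and therefore
\be\label{Lambda}
\Lambda\big[K_m(e,e)\big]=f_{21}\,f_{34}\,(s_1+s_2)^{m-2}.
\ee
This is non-zero in generic kinematics. On the other hand $\Lambda$ annihilates words of length at most $m$. It also annihilates $\log^py_0\log^qy_1$, which is $p!\,q!$ times the sum of all words with $p$ zeros and $q$ ones.

\subsection{Absence of higher soft theorems}

It remains to show that the difference detected by $\Lambda$ survives the integration over $x$. For $f$ even and of logarithmic growth, $\cI[f]$ converges when $\mathrm{Re}\,\lambda_0>0$, $\mathrm{Re}\,\lambda_1>0$ and $\mathrm{Re}(\lambda_0+\lambda_1)<1$. On the upper half plane $dy_0\,dy_1=4\,\mathrm{Im}\,x\;d^2x$. Up to a constant, $\cI[f]$ is therefore the double Mellin transform in $y_0,y_1$ of $\rho f$, where
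\be
\rho=\frac1{x-\bar x},\qquad\rho^{-2}=(1-y_0-y_1)^2-4y_0y_1 ,
\ee
and $\rho f$ is extended by zero outside the image of the half plane.

Suppose that~\eqref{M5m} has the form~\eqref{form}. Clearing denominators, there are a polynomial $R\neq0$ and finitely many polynomials $R_\nu$ such that
\be
R(\lambda)\,\cI[K_m(e,e)]=\sum_\nu R_\nu(\lambda)\,\cI[f_\nu],
\ee
where each $f_\nu$ is $K'$, $K''$ or a product of logarithms. The Mellin transform is a Fourier transform in $\log y_0,\log y_1$, so it is injective on tempered distributions. It turns $\theta_r=-y_r\,\de/\de y_r$ into multiplication by $\lambda_r$. Inverting it and restricting to $\mathrm{Im}\,x>0$, we get
\be\label{inv}
R(\theta)\big[\rho\,K_m(e,e)\big]=\sum_\nu R_\nu(\theta)\,[\rho f_\nu].
\ee

The $\theta_r$ are combinations of $\de_x$ and $\de_{\bar x}$ with coefficients rational in $x,\bar x$. By linear independence we may apply $\Lambda$ to both sides of~\eqref{inv}. The right-hand side contains only products of logarithms and words of length at most $m$, so it gives zero. On the left, words of length $m+1$ survive only if all the derivatives act on $\rho$. By~\eqref{Lambda} we conclude that $R(\theta)\rho=0$.

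This is an identity between algebraic functions, and it can be continued to $y_0=y_1=0$. There
\be
\pm\rho=\sum_{r\geq0}\binom{2r}{r}\frac{(y_0y_1)^r}{(1-y_0-y_1)^{2r+1}},
\ee
in which every monomial $y_0^py_1^q$ has a positive coefficient. Hence $R(-p,-q)=0$ for all integers $p,q\geq0$. This forces $R=0$, a contradiction, and completes the proof.

For $m=2$ the conclusion does not depend on how momentum conservation is implemented. Shifting the variables by rational terms of higher order in $\delta$ changes $\cM_5^{(2)}$ by derivatives of lower coefficients, and these are of the form~\eqref{form}.

The step involving $\rho$ is needed, because a polylogarithm in the integrand is not an obstruction by itself. If $f$ is $\mathrm{Im}\,x$ times the Bloch-Wigner dilogarithm, $\rho$ is replaced by a constant, which $\theta_0$ annihilates. One integration by parts then brings $\cI[f]$ to the form~\eqref{form}.

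\section{Conclusions and outlook}\label{sec:concl}

Eqs.~\eqref{main}, \eqref{charges} and~\eqref{kernel} give the complete soft expansion of sphere amplitudes with arbitrary hard states. Under the moduli integral the soft behaviour is universal to all orders: a single kernel describes every theory and every state, and its coefficients are single-valued. After integration, a general soft graviton theorem exists at exactly three orders. The third contains a quadrupole term, which maximal supersymmetry does not remove from massive states.

Our results are restricted to tree level, and the obstruction of Section~\ref{sec:five} has been proved for gravitons only. In view of the last remark of that section, the order at which the Kalb-Ramond field ceases to obey a soft theorem in our sense deserves a separate analysis. The choice~\eqref{transverse} is local on the world-sheet and can also be made at higher genus. It would be interesting to find the corresponding kernel, although infrared effects and the mass shifts of excited states would then have to be dealt with.

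\appendix
\section{Pictures and the moduli integral}\label{app}

\paragraph{Transverse representatives}
For $k\cd p\neq0$ the DDF states span the physical spectrum of a bosonic side, and of a supersymmetric side in pictures $-1$ and $-1/2$~\cite{GSW,GT}. The DDF operators commute with $k\cd\alpha_m$, which gives~\eqref{transverse}. Neveu-Schwarz DDF states are also annihilated by $k\cd\psi_r$ for $r>0$. Since $[k\cd\alpha_m,G_{-1/2}]=m\,k\cd\psi_{m-1/2}$, their images in picture $0$ obey~\eqref{transverse} as well.

With more than four Ramond states on one side, picture $+1/2$ is also needed. Consider a space-time supercharge whose spinor parameter is annihilated by $k\cd\Gamma$. Its square is proportional to $k\cd p\neq0$, so every Ramond state is the image of a Neveu-Schwarz state. In picture $+1/2$ the supercharge contains $X$ only through $\Gamma\cd\de X$, and hence it commutes with $k\cd\alpha_m$. Acting with it on states in picture $0$ gives the required representatives. These four pictures suffice to reach the total charge $-2$.

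\paragraph{Expansion under the integral}
Cover the compactified moduli space of the hard points by patches in which the boundary is $t_1\cdots t_r=0$. In each patch choose an $SL(2)$ frame with bounded $z_i$, and insert a partition of unity and a factor $\prod_b|t_b|^{2\nu_b}$. Koba-Nielsen integrals are meromorphic in their exponents, with poles only where a channel goes on shell, and the amplitude is the sum of the continuations to $\nu_b=0$. The inserted factors do not depend on $z$, so they do not affect Section~\ref{sec:charges}.

Let the hard momenta and states depend analytically on $\delta$. For $|s_l|\leq1/4$, the convergent integrals arising from~\eqref{split}, the coefficients in~\eqref{charges} and $\cF_n$ are all bounded by a fixed power of $1/\min|z_{ij}|$. For large $\mathrm{Re}\,\nu_b$, $\delta$ times the integral over a patch is therefore holomorphic near $\delta=0$ and can be expanded term by term. Since no hard channel is on shell, no pole passes through $\delta=\nu_b=0$, and the Taylor coefficients continue to those of $\delta\,\cM_{n+1}$.

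\end{document}
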